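\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{theo}[defn]{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{lemme}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\term}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\Int}{int}

\title{Infinitely many exact fillings\\ by handle cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Motivation}
How many Liouville domains can have the same smooth boundary? In his thesis, \cite{Fa1}, A.~Fauck proved that in boundary dimension at least $5$ one such domain, subject to two topological conditions, leads to infinitely many, unless certain Rabinowitz-Floer homology groups are all infinite dimensional. He takes boundary connected sums with fillings of Brieskorn spheres, and he restores the smooth type of the boundary by the finiteness of the group of homotopy spheres, \cite{KM}. To tell the resulting domains apart, he calculates Rabinowitz-Floer homology groups of the summands and shows that they add up under the sum.

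We give a short proof of this theorem which rests on two observations. First, the domains can be told apart by a Betti number, so no Floer theory is required. Second, a suitable summand can be written down explicitly, in the same way in all dimensions: it is the disc cotangent bundle of $S^1\times S^{n-1}$ with three handles attached. Two handle cancellations show that its boundary is the standard smooth sphere. Thus we also need no Brieskorn manifolds, no theory of homotopy spheres, no $h$-cobordism theorem and no $h$-principle. The only symplectic tool is Weinstein's handle attachment.

\subsection{Preliminaries}
A \term{Liouville domain} is a compact manifold $W$ with a $1$-form $\lambda$ such that $d\lambda$ is symplectic and the vector field $Y$ given by $d\lambda(Y,\cdot)=\lambda$ is outward transverse to $\partial W$. Its boundary carries the contact structure $\xi=\ker\lambda|_{T\partial W}$. Adding the end $\partial W\times[0,\infty)$ with the form $e^r\lambda|_{T\partial W}$ produces the \term{completion}. A \term{Liouville isomorphism} is a diffeomorphism of completions which matches the $1$-forms up to the differential of a compactly supported function.

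As in \cite{Fa1}, a \term{filling} of $(\Sigma,\xi)$ is a Liouville domain with contact boundary $(\Sigma,\xi)$, taken up to Liouville isomorphism, and $\xi$ is \term{fillable} if it has a filling. Every Liouville domain is a deformation retract of its completion. Hence
\begin{equation}\label{eqbetti}
 \textit{Liouville domains with different Betti numbers are different fillings.}
\end{equation}
The Rabinowitz-Floer homology $RFH_\ast(W,(\Sigma,\xi))$ is $\mathbb{Z}$-graded under two conditions:
\begin{itemize}
 \item[(A)] The inclusion $\Sigma\subset W$ is injective on fundamental groups.
 \item[(B)] The class $c_1(TW)$ evaluates to zero on $\pi_2(W)$.
\end{itemize}
This homology appears in the statement below, but we will not need its definition.

\subsection{Main result and outline}
\begin{theo*}[Main Theorem, Fauck, \cite{Fa1}]~\\
 Let $\Sigma$ be a smooth manifold of dimension $2n-1\geq5$. Assume that some contact structure on $\Sigma$ has a filling with the properties (A) and (B). Then one or more of the following statements hold.
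 \begin{itemize}
  \item[a)] Whenever $W$ is a filling with (A) and (B) of a contact structure $\xi$ on $\Sigma$, the $\mathbb{Z}_2$-vector space $RFH_k(W,(\Sigma,\xi))$ is infinite dimensional for all integers $k\notin[-n+1,n]$.
  \item[b)] Some contact structure on $\Sigma$ has infinitely many different fillings.
  \item[c)] $\Sigma$ carries infinitely many pairwise non-contactomorphic fillable contact structures.
 \end{itemize}
\end{theo*}
We prove slightly more: b) or c) holds as soon as $\Sigma$ bounds any Liouville domain, and if this domain satisfies (A) and (B), then so do all the fillings that we construct.

Several of the ideas are borrowed. Repeated sums with a filling of the sphere are the scheme of Fauck's proof, and he attributes this construction to Ustilovsky (see \cite{Fa2}). The use of topologically non-trivial fillings of spheres goes back to Eliashberg, \cite{El2}; see also Ding and Geiges, \cite{DG}. Closest to our argument is the work of Lazarev, \cite{La}, who distinguishes contact structures through the cohomology of such boundary connected sums. He and Fauck, \cite{Fa2}, obtain alternative c) itself under additional hypotheses, in both cases by means of symplectic homology.

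It is also known that the smooth sphere $S^{2n-1}$, $n\geq3$, bounds Liouville domains with non-zero middle homology. One can combine plumbings of cotangent bundles with the $h$-cobordism theorem and \cite{KM}, as in \cite{DG} and, with additional Weinstein handles, in \cite{AM}. One can also apply Eliashberg's existence theorem for Stein structures, \cite{El1}, to the complement of a ball in $S^n\times S^n$ (compare \cite{La}). Our model with three handles replaces these deep results by a direct verification. We are not aware of an earlier appearance of it.

Section \ref{sechandles} states the standard facts on handles that we use. In Section \ref{secsphere}, we construct the filling of the sphere, and in Section \ref{secmain} we deduce the Main Theorem.

\section{Smooth and symplectic handles}\label{sechandles}
Everything in this section is classical. Corners are always understood to be rounded.

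\subsection{Attaching and cancelling}
A \term{$k$-handle} on a $2n$-manifold $X$ is a copy of $D^k\times D^{2n-k}$, glued to $X$ by an embedding $S^{k-1}\times D^{2n-k}\hookrightarrow\partial X$, whose image is the \term{attaching region}. We call $S^{k-1}\times\{0\}$ the \term{attaching sphere}, $\{0\}\times D^{2n-k}$ the \term{cocore} and the boundary of the cocore the \term{belt sphere}. Up to homotopy, a $k$-handle is a $k$-cell. We use three facts from elementary differential topology (see \cite{Ko}, Ch.~III, VI and VII, and \cite{Mi}, \S3 and Thm.~5.4).
\begin{itemize}
 \item[(H1)] \textit{Tubular neighborhoods.} Two attaching embeddings which agree on the attaching sphere and induce homotopic normal framings differ by an ambient isotopy. It can be supported in any open set containing both images.
 \item[(H2)] \textit{Morse theory.} Passing a critical level of a Morse function attaches disjoint handles to the sublevel set, one $k$-handle for each critical point of index $k$ on that level. The cocores are the ascending discs of these points, and the handles may be taken in arbitrarily small neighborhoods of the cocores.
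 \item[(H3)] \textit{Cancellation.} Let $h$ be a $k$-handle on $X$ and let $g$ be a $(k+1)$-handle on $X\cup h$. If the attaching sphere of $g$ meets the belt sphere of $h$ transversely and in exactly one point, then $X\cup h\cup g$ is diffeomorphic to $X$.
\end{itemize}
Note that (H3) imposes no condition on framings.

\subsection{Handles along isotropic spheres}
Let $(X,\lambda)$ be a $2n$-dimensional Liouville domain. An embedded sphere $S=S^{k-1}\subset\partial X$ is \term{isotropic} if $\lambda|_{TS}=0$. Its \term{conformal symplectic normal bundle} is $CSN(S):=(TS)^\perp/TS$, where $\perp$ is taken in $(\xi,d\lambda)$. This is a symplectic vector bundle of rank $2(n-k)$, and the normal bundle of $S$ in $\partial X$ splits as
\[(\mathbb{R}\oplus T^\ast S)\oplus CSN(S).\]
The first summand is trivialized by means of $S^{k-1}\subset\mathbb{R}^k$. So every symplectic trivialization of $CSN(S)$ defines a framing of $S$, which we call a \term{Weinstein framing}.

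\begin{theo}[Weinstein, \cite{We}; see also \cite{Ge}, Sec.~6.2]\label{theoW}~\\
 Let $S\subset\partial X$ be an isotropic $(k-1)$-sphere, $1\leq k\leq n$, with a Weinstein framing. Then a $k$-handle can be attached along $S$ with this framing, and with attaching region in any given neighborhood of $S$, such that $\lambda$ extends and makes the new manifold a Liouville domain.
\end{theo}
Weinstein framings always exist for $k=1$, where $S$ consists of two points, and for $k=n$, where $CSN(S)=0$. For $k=2$ we need the following well-known fact.

\begin{lemme}\label{lemcircle}
 If $n\geq3$, then every framing of an isotropic circle $\gamma\subset\partial X$ is homotopic to a Weinstein framing, possibly after reversing one of its vectors.
\end{lemme}
\begin{proof}
 As the symplectic group is connected, $CSN(\gamma)$ has a symplectic trivialization, so there is a Weinstein framing. The framings with the same orientation form two homotopy classes, since $\pi_1(SO(2n-2))=\mathbb{Z}_2$, and a full rotation in one coordinate plane exchanges them. As $CSN(\gamma)\cong\gamma\times\mathbb{C}^{n-2}$ with $n-2\geq1$, we obtain such a rotation by changing the trivialization by the unitary loop $\mathrm{diag}(e^{i\theta},1,\dots,1)$.
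\end{proof}
Reversing a framing vector only reparametrizes the handle by a reflection. For $n\geq3$, Theorem \ref{theoW} therefore applies to isotropic circles with arbitrary framing.

\section{An explicit filling of the sphere}\label{secsphere}
In this section, we fix $n\geq3$ and construct a Liouville domain $P$ with boundary $S^{2n-1}$ and $n$-th Betti number $b_n(P)=2$.

\subsection{The domain $P$}
Let $S^1=\mathbb{R}/2\pi\mathbb{Z}$ and let $e_1,\dots,e_n$ be the standard basis of $\mathbb{R}^n$. We consider
\[V:=S^1\times S^{n-1}\times D^n\ni(\theta,u,v),\qquad\lambda:=\langle v,du\rangle+\langle v,u\rangle\,d\theta.\]
The map $(\dot\theta,\dot u)\mapsto\dot u+\dot\theta u$ is a linear isometry from $T_{(\theta,u)}(S^1\times S^{n-1})$ onto $\mathbb{R}^n$. It identifies $V$ with the unit disc cotangent bundle of $S^1\times S^{n-1}$ and $\lambda$ with the tautological $1$-form. Hence $(V,\lambda)$ is a Liouville domain with boundary
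\[\partial V=S^1\times M,\qquad M:=S^{n-1}\times S^{n-1}.\]
In $\partial V$, we have a circle and two $(n-1)$-spheres:
\[\gamma:=\{u=e_1,\;v=e_2\},\qquad\Lambda_1:=\{\theta=0,\;v=u\},\qquad\Lambda_2:=\{\theta=\pi,\;u=-e_1\}.\]
They are pairwise disjoint. They are also isotropic, as $du=0$ and $\langle v,u\rangle=0$ on $\gamma$, as $d\theta=0$ and $\langle v,du\rangle=\frac12d|u|^2=0$ on $\Lambda_1$, and as $d\theta=0$ and $du=0$ on $\Lambda_2$.

Next, we cut $M$ in two with the sum of height functions
\[f:M\rightarrow\mathbb{R},\qquad f(u,v):=u_1+v_2.\]
This Morse function has four critical points: the minimum $(-e_1,-e_2)$ on level $-2$, the points $(e_1,-e_2)$ and $(-e_1,e_2)$ of index $n-1$ on level $0$, and the maximum $(e_1,e_2)$ on level $2$. We set
\[F:=\{f\leq3/2\}\qquad\text{and}\qquad E:=\{f\geq3/2\}.\]
The only critical point in $E$ is the maximum. So $E$ is a $(2n-2)$-disc around $(e_1,e_2)$, and $S^1\times E$ is a tubular neighborhood of $\gamma$, which gives $\gamma$ its \term{product framing}. The other two spheres lie in $S^1\times\Int F$, since $f\leq\sqrt2$ on $\Lambda_1$ and $f\leq0$ on $\Lambda_2$.

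\begin{defn}
 Let $P$ be the Liouville domain obtained from $V$, using Theorem \ref{theoW} and Lemma \ref{lemcircle}, by attaching
 \begin{itemize}
  \item a $2$-handle along $\gamma$ with the product framing and attaching region in $S^1\times\Int E$,
  \item $n$-handles $g_1,g_2$ along $\Lambda_1,\Lambda_2$ with disjoint attaching regions $T_1,T_2\subset S^1\times\Int F$, where $T_2\subset\{u_1<0\}$.
 \end{itemize}
\end{defn}

\subsection{The topology of $P$}
\begin{prop}\label{propP}
 $P$ is homotopy equivalent to $S^n\vee S^n$, and $\partial P$ is diffeomorphic to the standard sphere $S^{2n-1}$.
\end{prop}
\begin{proof}
 We first find the homotopy type. Then we show that $\partial P$ also bounds a second smooth manifold $Z$, and that $Z$ is a ball.\medskip

 \noindent\underline{Step 1}: \textit{$P\simeq S^n\vee S^n$.}\smallskip\\
 The projection $V\rightarrow L:=S^1\times S^{n-1}$ is a homotopy equivalence. It maps $\gamma$ and $\Lambda_1$ homeomorphically onto $S^1\times\{e_1\}$ and $\{0\}\times S^{n-1}$, and it maps $\Lambda_2$ to a point. Hence
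 \[P\simeq(L\cup D^2\cup D^n)\vee S^n,\]
 where the two discs are glued to $S^1\times\{e_1\}$ and $\{0\}\times S^{n-1}$. They have exactly one point in common, so their union is a contractible subcomplex. Collapsing it turns $L\cup D^2\cup D^n$ into $L/(S^1\vee S^{n-1})=S^n$.\medskip

 \noindent\underline{Step 2}: \textit{$\partial P\cong\partial Z$, where $Z:=(D^2\times F)\cup g_1\cup g_2$.}\smallskip\\
 Here, $g_1$ and $g_2$ are attached by the same maps as in $P$. This makes sense, as $T_1$ and $T_2$ lie in $S^1\times\Int F\subset\partial(D^2\times F)$. By (H1), applied in the complement of $T_1\cup T_2$, the smooth manifold $P$ is unchanged if we take all of $S^1\times E$ as the attaching region of the $2$-handle. This handle then replaces $S^1\times E\subset\partial V$ by $D^2\times\partial E$. As $\partial E=\partial F$, the new boundary is
 \[(S^1\times F)\cup(D^2\times\partial F)=\partial(D^2\times F).\]
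 Both $\partial P$ and $\partial Z$ arise from this manifold by the same two surgeries in $T_1$ and $T_2$.\medskip

 \noindent\underline{Step 3}: \textit{$D^2\times F$ is a ball $h_0$ with two disjoint $(n-1)$-handles $h_1,h_2$, such that $h_1\cap T_2=\emptyset$ and $\Lambda_i$ meets the belt sphere of $h_i$ transversely in exactly one point, $i=1,2$.}\smallskip\\
 The gradient flow of $f$ moves $u$ and $v$ along meridians towards $e_1$ and $e_2$ respectively. The ascending discs in $F$ of the points $(e_1,-e_2)$ and $(-e_1,e_2)$ are therefore
 \[K_1=F\cap\{u=e_1\}\qquad\text{and}\qquad K_2=F\cap\{v=e_2\}.\]
 By (H2), $F$ is a ball with two disjoint $(n-1)$-handles whose cocores are $K_1$ and $K_2$, and we may take the first handle inside $\{u_1>0\}$. Multiplying with $D^2$ yields $D^2\times F=h_0\cup h_1\cup h_2$, where $h_i$ has the cocore $D^2\times K_i$ for $i=1,2$. As $T_2\subset\{u_1<0\}$, we have $h_1\cap T_2=\emptyset$.

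 Within $S^1\times\Int F$, the belt spheres of $h_1$ and $h_2$ are given by the equations $u=e_1$ and $v=e_2$ respectively. The claim on the intersections follows, because both maps
 \[u|_{\Lambda_1}:\Lambda_1\rightarrow S^{n-1}\qquad\text{and}\qquad v|_{\Lambda_2}:\Lambda_2\rightarrow S^{n-1}\]
 are diffeomorphisms.\medskip

 \noindent\underline{Step 4}: \textit{$Z$ is diffeomorphic to $D^{2n}$.}\smallskip\\
 As $T_2$ is disjoint from $h_1$ and $T_1$, we may attach $g_2$ before $h_1$ and $g_1$. By Step 3, we can then apply (H3) first to the pair $(h_1,g_1)$ and afterwards to the pair $(h_2,g_2)$:
 \[Z=(h_0\cup h_2\cup g_2)\cup h_1\cup g_1\;\cong\;h_0\cup h_2\cup g_2\;\cong\;h_0\;\cong\;D^{2n}.\]
 Together with Step 2, this gives $\partial P\cong S^{2n-1}$.
\end{proof}

\section{Infinitely many contact structures or fillings}\label{secmain}
It remains to add copies of $P$ to a given filling and to count.

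\begin{theo}\label{theosum}
 Let $W$ be a Liouville domain of dimension $2n\geq6$. For every $m\geq0$, there is a Liouville domain $W_m$ with
 \[\partial W_m\cong\partial W\quad\text{as oriented smooth manifolds}\qquad\text{and}\qquad b_n(W_m)=b_n(W)+2m.\]
 Each of the conditions (A) and (B) holds for $W_m$ if it holds for $W$.
\end{theo}
\begin{proof}
 Set $W_0:=W$. By induction, it suffices to construct $W_1$. We use Theorem \ref{theoW} to attach a $1$-handle to $W\sqcup P$ with one foot on $\partial W$ and one on $\partial P$. By Proposition \ref{propP}, the resulting Liouville domain $W_1$ satisfies
 \[\partial W_1=\partial W\#\partial P\cong\partial W\#S^{2n-1}\cong\partial W\qquad\text{and}\qquad W_1\simeq W\vee S^n\vee S^n,\]
 where the homotopy equivalence is the identity on $W$. In particular, $b_n(W_1)=b_n(W)+2$.

 As $n\geq3$, the inclusion $j:W\hookrightarrow W_1$ is bijective on $\pi_1$ and surjective on $\pi_2$. It is a symplectic embedding of codimension $0$, so $j^\ast c_1(TW_1)=c_1(TW)$ and (B) passes to $W_1$. For (A), let $\Sigma_0\subset\partial W$ be the complement of the open attaching disc. Each of $\partial W$ and $\partial W_1$ is the union of $\Sigma_0$ and a disc of dimension $2n-1\geq5$, so both have the fundamental group of $\Sigma_0$. Under this identification, $\pi_1(\partial W_1)\rightarrow\pi_1(W_1)$ is the map $\pi_1(\partial W)\rightarrow\pi_1(W)$ followed by the isomorphism $j_\ast$. Hence (A) passes to $W_1$ as well.
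\end{proof}

\begin{proof}[Proof of the Main Theorem]
 Apply Theorem \ref{theosum} to the given filling $W$. After identifying $\partial W_m$ with $\Sigma$, each $W_m$ is a filling of a contact structure $\xi_m$ on $\Sigma$.

 If the $\xi_m$ fall into infinitely many contactomorphism classes, then c) holds. Otherwise, infinitely many $\xi_m$ are contactomorphic to a single contact structure $\xi$, and the corresponding $W_m$ are all fillings of $(\Sigma,\xi)$. (Infinitely many of them also induce the same coorientation of $\xi$.) Their $n$-th Betti numbers are pairwise distinct. By (\ref{eqbetti}), they are pairwise different fillings, so b) holds.
\end{proof}

\begin{rem}~
 \begin{itemize}
  \item In the construction of $P$, the assumption $n\geq3$ enters through Lemma \ref{lemcircle}. For $n=2$, the bundle $CSN(\gamma)$ is zero and we are no longer free to choose the product framing.
  \item Like the proof in \cite{Fa1}, our argument does not decide between b) and c). The calculations of $RFH$ in \cite{Fa1} and their consequences for closed Reeb orbits are separate results, which we do not reprove.
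 \end{itemize}
\end{rem}

\end{document}
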